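\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thesection.\arabic{thm}\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof.\ }}
{\hfill$\square$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\an}[1]{\langle#1\rangle}
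\begin{document}
\title{A short construction of special Lagrangian cones\\
in $\CC^m$ with $\Un(1)^{m-2}$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

This paper gives a short proof of the main theorem of Joyce
\cite[Th.~7.15]{Joyc}. That theorem takes a subgroup
$G\cong\Un(1)^{m-2}$ of $\SU(m)$, and produces infinitely many embedded
special Lagrangian cones on $T^{m-1}$ whose connected symmetry group is
$G$. One conjugacy class of subgroups is excluded, and for it the
invariant cones are forced to have extra symmetry. Cones of this kind
serve as models for isolated singular points of special Lagrangian
submanifolds.

Joyce's proof passes from a general evolution equation to a system of
o.d.e.s, and shows that the solutions oscillate. The angle $\Psi$ gained
in one oscillation is an elliptic or hyperelliptic integral, whose
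integrand is singular at two moving endpoints. The crux is that $\Psi$
is not constant, which he shows by two separate asymptotic analyses, one
at each end of the family.

We shall instead write the cones down, in a parametrization for which
\begin{equation*}
\Psi(k)=\int_0^{2\pi}H(k\sin t)\,\dd t,\qquad k\in[0,\infty),
\end{equation*}
where $H$ is one fixed bounded function. The oscillation is now that of
$\sin t$, and the two limits of $\Psi$ are read off from $H(0)$ and
$H(\pm\infty)$. There are no singular integrals, and no existence or
uniqueness theorem for differential equations is used. The only result
we quote from special Lagrangian geometry is the pointwise criterion of
Harvey and Lawson. We also prove that the connected symmetry group is no
larger than $G$ and that the cones are distinct, two points for which
\cite{Joyc} gives no separate argument.

Definitions are collected in \S\ref{s2}, and \S\ref{s3} computes one
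determinant. The cones are constructed in \S\ref{s4}. In \S\ref{s5} we
find closed ones, determine their symmetries and treat the excluded
group, arriving at the main result, Theorem~\ref{main}.

The closest earlier work is \cite[\S7]{Joyc} itself, which contains the
only previous proof for all $m$ and $G$ that we know of. From it we take
the variables $u,\theta,\psi$, the polynomial $Q$, the conserved quantity
$\Im(z_1\cdots z_m)$, and the plan of comparing two limits of $\Psi$,
whose values Joyce found. Goldstein \cite{Gold} has the conserved
quantity and the closing criterion in the setting of toric
K\"ahler--Einstein manifolds. The case $m=3$ was studied by Castro and
Urbano \cite{CaUr} and Haskins \cite{Has1}, and Haskins
\cite[Th.~5.6]{Has2} solves its closing problem using elliptic integrals.

Related period problems are treated by asymptotic methods in Haskins and
Kapouleas \cite{HaKa} and Zhang \cite[\S3.1]{Zhan}. The idea that area
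grows with the closing order, which we use to tell cones apart, occurs
in \cite{Has2} and \cite{Zhan}. Finally, writing a potential as a square
$y^2$ and substituting $y=k\sin t$ is a classical device for period
functions, familiar from the pendulum; see for instance Schaaf
\cite{Scha}. Our observation is that, applied to $1/Q-1$, it removes the
singular behaviour at both ends of Joyce's family at once.

\section{Special Lagrangian cones in $\CC^m$}
\label{s2}

Throughout, $m\geqslant3$. On $\CC^m$ put
$\an{z,z'}=\sum_j\bar z_jz'_j$, $\omega=\Im\an{\,,\,}$ and
$\Omega=\dd z_1\wedge\cdots\wedge\dd z_m$. An oriented real $m$-fold $L$
is {\it special Lagrangian (SL) with phase} $\ee^{i\vartheta}$ if it is
calibrated by $\Re(\ee^{-i\vartheta}\Omega)$. By Harvey and Lawson
\cite[Cor.~III.1.11]{HaLa}, $L$ has such an orientation exactly when
$\omega\vert_L=0$ and $\ee^{-i\vartheta}\Omega\vert_L$ is real.

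The scalar $\ee^{i\tau}$ commutes with $\SU(m)$ and multiplies phases by
$\ee^{im\tau}$. Our results for one phase therefore imply those for any
other, and {\it we work with phase\/}~$i^{m-2}$.

\begin{dfn} An {\it SL cone} is a possibly singular SL $m$-fold $N$
containing 0, with $rN=N$ for all $r>0$. Its {\it link} is $N\cap\cS$,
where $\cS=\{z:|z|^2=m\}$. We write $\Sym^0(N)$ for the identity
component of the group of elements of $\SU(m)\ltimes\CC^m$ which
preserve~$N$.
\end{dfn}

If the link is an embedded torus $T^{m-1}$, then $N$ is closed, and
embedded away from 0. It is singular at 0, because a cone which is
smooth at its vertex is a linear subspace, with a sphere as its link. In
particular, any Euclidean isometry between two such cones fixes~0.

Let $z$ be a nonsingular point of the link of an SL cone $N$. A vector
$v$ tangent to the link at $z$ is orthogonal to $z$, and $\omega(z,v)=0$
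as both vectors lie in $T_zN$. Hence
\begin{equation}
\an{z,v}=0.
\label{leg}
\end{equation}
This applies to $v=Xz$ whenever $X\in\su(m)$ generates symmetries of~$N$.

\section{The subgroups $\Un(1)^{m-2}$ of $\SU(m)$}
\label{s3}

Products and exponentials of vectors will be taken coordinate by
coordinate. Let $e_1,\ldots,e_m$ be the standard basis of $\RR^m$, let
${\bf1}=(1,\ldots,1)$, and put $\ft={\bf1}^\perp\subset\RR^m$. Then
$\TT=\{\ee^{ix}:x\in\ft\}\cong\Un(1)^{m-1}$ is the diagonal subgroup
of~$\SU(m)$.

Fix a Lie subgroup $G\cong\Un(1)^{m-2}$ of $\SU(m)$. After conjugation,
$G=\{\ee^{ix}:x\in\fg\}$ for a hyperplane $\fg\subset\ft$. Let $a\in\ft$
be a unit normal to $\fg$. Conjugating again to reorder the coordinates,
we have
\begin{equation*}
\textstyle\sum_ja_j=0,\qquad\sum_ja_j^2=1,\qquad
a_1\leqslant\cdots\leqslant a_m,
\end{equation*}
so $a_1<0<a_m$. Call $G$ {\it exceptional\/} if $a$ is parallel to
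$e_l-e_j$ for some $j\ne l$. With our ordering this means that
$a=(e_m-e_1)/\sqrt2$, so that $G$ is the group
\begin{equation}
G_0=\bigl\{\ee^{ix}:x\in\RR^m,\quad x_1+\cdots+x_m=0,\quad x_1=x_m\bigr\}.
\label{exc}
\end{equation}

Let $I=(-1/a_m,-1/a_1)$ be the interval on which every $1+a_ju$ is
positive, and define
\begin{equation*}
\textstyle P(z)=z_1\cdots z_m\qquad\text{and}\qquad Q(u)=\prod_j(1+a_ju).
\end{equation*}
Choose a basis $x^1,\ldots,x^{m-2}$ of $\fg$, and let $c$ be the nonzero
real number $\det({\bf1},x^1,\ldots,x^{m-2},a)$. The next lemma relates
the phase condition to the constancy of~$\Im P$.

\begin{lem} Let $z,v\in\CC^m$ and $u\in I$, with $|z_j|^2=1+a_ju$ for
all $j$. Put $D=P(z)\sum_ja_jv_j/z_j$. Then
\begin{align}
\Omega(z,ix^1z,\ldots,ix^{m-2}z,v)&=c\,i^{m-2}D\qquad\text{and}
\label{det}\\
\dd P_z(v)+uD&=P(z)\an{z,v}.
\label{key}
\end{align}
\label{detlem}
\end{lem}

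\begin{proof} Taking the factor $z_j$ out of the $j$th row, the left
side of \eqref{det} becomes
$i^{m-2}P(z)\det({\bf1},x^1,\ldots,x^{m-2},\xi)$, where $\xi_j=v_j/z_j$.
Since $a$ is a unit vector orthogonal to ${\bf1}$ and $\fg$, we have
$\xi\equiv(\sum_ja_j\xi_j)a$ modulo their complex span. This gives
\eqref{det}. The left side of \eqref{key} is
$P(z)\sum_j(1+a_ju)v_j/z_j$, and $(1+a_ju)/z_j=\bar z_j$.
\end{proof}

\section{An explicit family of $G$-invariant cones}
\label{s4}

\subsection{A change of variable}

\begin{lem} There is an increasing real analytic diffeomorphism
$U:\RR\to I$ with $U(0)=0$ and $Q(U(y))=1/(1+y^2)$. The function
\begin{equation*}
H(y)=\frac{y}{U(y)\sqrt{1+y^2}}
\end{equation*}
extends to a positive, bounded, real analytic function on $\RR$, with
\begin{equation}
H(0)=1/\sqrt2,\qquad H(+\infty)=-a_1,\qquad H(-\infty)=a_m.
\label{Hval}
\end{equation}
\label{Hlem}
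\end{lem}

\begin{proof} Put $f=1/Q-1$, which tends to $+\infty$ at both ends of
$I$. As $\sum_ja_j=0$,
\begin{equation*}
f'(u)=-\frac1{Q(u)}\sum_j\frac{a_j}{1+a_ju}
=\frac u{Q(u)}\sum_j\frac{a_j^2}{1+a_ju}.
\end{equation*}
Thus $f'$ has the sign of $u$, and $f=\frac12u^2+O(u^3)$. So
$y(u)=u\sqrt{f(u)/u^2}$ is real analytic and maps $I$ onto $\RR$, with
$y'(0)=1/\sqrt2$ and $y'=f'/(2y)>0$ for $u\ne0$. Let $U$ be its inverse.
The claims about $H$ follow from $U'(0)=\sqrt2$, $U(+\infty)=-1/a_1$ and
$U(-\infty)=-1/a_m$.
\end{proof}

\subsection{The cones $N_k$}

\begin{dfn} For $k\geqslant0$, define functions of $t\in\RR$ by
\begin{equation*}
u=U(k\sin t),\quad
\theta=\arccos\frac{k\cos t}{\sqrt{1+k^2}}\in(0,\pi),\quad
\psi=-\int_0^tH(k\sin s)\,\dd s,
\end{equation*}
and a curve $w:\RR\to\cS$ by
\begin{equation}
w_j=\sqrt{1+a_ju}\;\ee^{i(\theta/m+a_j\psi)},\qquad j=1,\ldots,m.
\label{curve}
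\end{equation}
Set $\Sigma_k=\{gw(t):g\in G,\ t\in\RR\}$ and
$N_k=\{rz:r\geqslant0,\ z\in\Sigma_k\}$.
\end{dfn}

\begin{prop} The map $(r,g,t)\mapsto rgw(t)$ is a special Lagrangian
immersion of $(0,\infty)\times G\times\RR$ in $\CC^m$, with
phase~$i^{m-2}$.
\label{slprop}
\end{prop}

\begin{proof} Write $y=k\sin t$. Then
$\sin\theta=\sqrt{1+y^2}/\sqrt{1+k^2}$, and differentiating $\cos\theta$
gives $\theta'=y/\sqrt{1+y^2}=uH(y)=-u\psi'$. Therefore
\begin{align}
\Im P(w)&=Q(u)^{1/2}\sin\theta=(1+k^2)^{-1/2}\qquad\text{and}
\label{cons}\\
\an{w,w'}&=i\sum_j(1+a_ju)(\theta'/m+a_j\psi')=i(\theta'+u\psi')=0.
\label{horiz}
\end{align}

By symmetry we may take $r=1$ and $g=1$, and the image of the derivative
is then spanned by $w,ix^1w,\ldots,ix^{m-2}w,w'$. For $x,\tilde x\in\fg$
we have
\begin{gather*}
\omega(w,ixw)=\textstyle\sum_jx_j(1+a_ju)=0,\qquad
\omega(ixw,i\tilde xw)=0,\\
\omega(w',ixw)=\textstyle\sum_jx_j\Re(\bar w'_jw_j)
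=\frac12u'\sum_jx_ja_j=0,
\end{gather*}
and $\omega(w,w')=0$ by \eqref{horiz}. So $\omega$ pulls back to zero.

Now apply Lemma \ref{detlem} with $z=w$ and $v=w'$. By \eqref{curve} we
have $\Im(D/P(w))=\psi'<0$. Thus $D\ne0$, and the map is an immersion by
\eqref{det}. Equations \eqref{key} and \eqref{horiz} give
$uD=-\frac{\dd}{\dd t}P(w)$, which is real by \eqref{cons}. Hence $D$ is
real when $k\sin t\ne0$, and so for all $(k,t)$ by continuity. By
\eqref{det}, the phase is~$i^{m-2}$.
\end{proof}

When $k=0$ we have $u=0$, $\theta=\pi/2$ and $\psi=-t/\sqrt2$. So
$\Sigma_0$ is the embedded torus $\TT\,w(0)$, and $N_0$ is the cone of
Harvey and Lawson \cite[\S III.3.A]{HaLa}. By the inequality of
arithmetic and geometric means, $|P|\leqslant1$ on $\cS$, with equality
only if all $|z_j|=1$. It follows that
\begin{equation}
\Sigma_0=\{z:|z_1|=\cdots=|z_m|=1,\ P(z)=i\}=\{z\in\cS:\Im P(z)=1\}.
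\label{HL}
\end{equation}

\subsection{The angle $\Psi$}

As $u$, $\theta$ and $\psi'$ have period $2\pi$, we have
\begin{equation}
w(t+2\pi)=\ee^{-i\Psi(k)a}\,w(t),\qquad\text{where}\qquad
\Psi(k)=\int_0^{2\pi}H(k\sin t)\,\dd t.
\label{mono}
\end{equation}

\begin{prop} The function $\Psi$ is continuous on $[0,\infty)$. If $G$
is not exceptional, then $\Psi$ is not constant.
\label{psiprop}
\end{prop}

\begin{proof} Since $H$ is continuous and bounded, dominated convergence
and \eqref{Hval} show that $\Psi$ is continuous, with
\begin{equation*}
\Psi(0)=\pi\sqrt2\qquad\text{and}\qquad
\lim_{k\to\infty}\Psi(k)=\pi(a_m-a_1).
\end{equation*}
By the Cauchy--Schwarz inequality, $a_m-a_1=a\cdot(e_m-e_1)<\sqrt2$
unless $a$ is parallel to~$e_m-e_1$.
\end{proof}

\section{Closed cones and their symmetries}
\label{s5}

\subsection{Embedded tori}

The map $s\mapsto\ee^{isa}G$ is a continuous homomorphism from $\RR$
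onto the circle $\TT/G$. So there is $\ell>0$ such that $\ee^{isa}\in G$
exactly when $s\in\ell\ZZ$. Let $V(k)$ be the volume of
$G\times[0,2\pi]$ in the metric induced by $(g,t)\mapsto gw(t)$. This is
an immersion depending smoothly on $k$, so $V$ is positive and continuous
on~$[0,\infty)$.

\begin{prop} Suppose that $k>0$, and that $\Psi(k)/\ell$ is rational,
with denominator $n\geqslant1$ in lowest terms. Then $\Sigma_k$ is an
embedded torus $T^{m-1}$ of volume~$nV(k)$.
\label{torprop}
\end{prop}

\begin{proof} Put $\gamma=\ee^{-i\Psi(k)a}$, so that $\gamma^p\in G$ if
and only if $n$ divides $p$. Suppose $gw(t)=\tilde gw(\tilde t)$. The
moduli of the coordinates determine $u$, so $\sin t=\sin\tilde t$. The
argument of $P$ determines $\theta$, so $\cos t=\cos\tilde t$. Hence
$\tilde t=t+2\pi p$ with $p\in\ZZ$. As no $w_j$ vanishes, \eqref{mono}
gives $\tilde g=g\gamma^{-p}$, and so $n$ divides~$p$.

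Together with \eqref{mono}, this shows that the fibres of the immersion
$(g,t)\mapsto gw(t)$ are the cosets of the discrete subgroup $\Gamma$ of
$G\times\RR$ generated by $(\gamma^{-n},2\pi n)$. Now
$(G\times\RR)/\Gamma$ is a compact connected abelian Lie group of
dimension $m-1$, and so a torus. An injective immersion of it is an
embedding. The fundamental domain $G\times[0,2\pi n]$ consists of $n$
pieces of volume $V(k)$, since $\gamma$ is an isometry.
\end{proof}

\subsection{Symmetry groups}

\begin{prop} If $G$ is not exceptional and $k$ is as in Proposition
\ref{torprop}, then $\Sym^0(N_k)=G$. Also, $\Sym^0(N_0)=\TT$.
\label{symprop}
\end{prop}

\begin{proof} The groups named do preserve the cones, and every symmetry
fixes 0. So let $X=(X_{jl})\in\su(m)$ generate symmetries of $N_k$.
Equation \eqref{leg} at $z=\ee^{ix}w(t)$, with $v=Xz$, says that
\begin{equation}
\sum_{j,l}X_{jl}\,\bar w_j(t)w_l(t)\,\ee^{i(x_l-x_j)}=0
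\qquad\text{for all $x\in\fg$ and $t\in\RR$.}
\label{char}
\end{equation}
Sort the pairs $(j,l)$ into classes according to the character
$\ee^{i(x_l-x_j)}$ of $G$. Distinct characters are linearly independent,
so the sum over each class vanishes. Two pairs lie in the same class
exactly when their vectors $e_l-e_j$ differ by a multiple of~$a$.

As $G$ is not exceptional, the pairs $(j,j)$ form a class on their own.
This gives $\sum_jX_{jj}(1+a_ju)=0$. Since $X$ is trace-free and
$u\not\equiv0$, we get $\sum_ja_jX_{jj}=0$.

The vectors $e_l-e_j$ with $j\ne l$ are distinct and lie on a sphere,
which meets any line at most twice. So every other class has one or two
members. If it has two, whose vectors differ by $\lambda a$ with
$\lambda\ne0$, then by \eqref{curve} the ratio of their functions
$\bar w_jw_l$ has argument $\lambda\psi(t)$. As $\psi'<0$, these two
functions are linearly independent. In either case the coefficients
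$X_{jl}$ of the class vanish. Thus $X=i\diag(x)$ with $x\in\fg$, and
$\Sym^0(N_k)=G$.

When $k=0$, equation \eqref{char} holds for all $x\in\ft$. The character
of $\TT$ belonging to a pair $j\ne l$ belongs to no other pair. So $X$
is diagonal, and $\Sym^0(N_0)=\TT$.
\end{proof}

\subsection{The exceptional group}

\begin{prop} Let $N$ be a $G_0$-invariant SL cone, and $z\ne0$ a
nonsingular point of $N$. Then $N$ coincides near $z$ with $BN_0$, for
some $B\in\SU(m)$ commuting with~$G_0$.
\label{excprop}
\end{prop}

\begin{proof} Take $G=G_0$, and rescale so that $z\in\cS$. At any
nonsingular point of the link, \eqref{leg} gives $\sum_jx_j|z_j|^2=0$ for
all $x\in\fg$, and hence $|z_j|^2=1+a_ju$ for some $u\in\RR$. For $G_0$
this says that $|z_1|^2+|z_m|^2=2$ and $|z_j|=1$ for $1<j<m$.

So $z$ is the image of a point of $\Sigma_0$ under some
$B\in\Un(2)\times\Un(1)^{m-2}$, where $\Un(2)$ acts on $(z_1,z_m)$. We
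can arrange that $\det B=1$, since the stabilizer in $\Un(2)$ of a
nonzero vector contains elements of every determinant in $\Un(1)$. Also
$B$ commutes with $G_0$, which acts on $(z_1,z_m)$ by scalars. Replacing
$N$ by $B^{-1}N$, we may suppose that $z\in\Sigma_0$.

Let $W$ be a small connected open neighbourhood of $z$ in the link. No
coordinate vanishes on $W$, so Lemma \ref{detlem} applies at each of its
points. If $v$ is tangent to $W$, then $D$ is real by \eqref{det}, and so
$\dd P(v)=-uD$ is real by \eqref{leg} and \eqref{key}. Therefore
$\Im P\equiv\Im P(z)=1$ on $W$, and $W\subseteq\Sigma_0$ by \eqref{HL}.
Both are embedded $(m-1)$-manifolds, so they agree near~$z$.
\end{proof}

\subsection{The main theorem}

We can now prove Joyce's theorem \cite[Th.~7.15]{Joyc}. By \S\ref{s2},
it holds for any prescribed phase.

\begin{thm} Suppose $m\geqslant3$, and $G\subset\SU(m)$ is a Lie subgroup
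isomorphic to~$\Un(1)^{m-2}$.
\begin{itemize}
\item[{\rm(a)}] If $G$ is conjugate in $\SU(m)$ to the group $G_0$ of
\eqref{exc}, then each $G$-invariant SL cone has local symmetry group
$\Un(1)^{m-1}$. That is, near any nonsingular point $z\ne0$ it coincides
with an SL cone $C$ such that $G\subset\Sym^0(C)\cong\Un(1)^{m-1}$.
\item[{\rm(b)}] For every other $G$ there is a countably infinite family
of closed, embedded SL cones $N$ on $T^{m-1}$, each singular exactly at
$0$ and with $\Sym^0(N)=G$. No two of them are related by an isometry
of~$\RR^{2m}$.
\end{itemize}
\label{main}
\end{thm}

\begin{proof} For (a) we may take $G=G_0$. Propositions \ref{excprop} and
\ref{symprop} give $C=BN_0$, with $\Sym^0(C)=B\TT B^{-1}\supset G_0$.

For (b), put $G$ in the form of \S\ref{s3}. It is not exceptional, so by
Proposition \ref{psiprop} there is $K>0$ with $\Psi(K)\ne\Psi(0)$. By
the intermediate value theorem, $\Psi/\ell$ takes rational values with
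arbitrarily large denominators on $(0,K)$. Propositions \ref{torprop}
and \ref{symprop} show that the corresponding links $\Sigma_k$ are
embedded tori, with $\Sym^0(N_k)=G$. By Proposition \ref{slprop} and
\S\ref{s2}, these $N_k$ are closed, embedded SL cones, singular exactly
at~0.

Since $V$ has a positive lower bound on $[0,K]$, the volumes $nV(k)$ of
the links are unbounded. Choose a sequence of the cones whose links have
strictly increasing volumes. An isometry between two of them would fix 0,
and so preserve the volume of the link, which is impossible.
\end{proof}

The construction also recovers the dense set of parameters found in
\cite[Cor.~7.14]{Joyc}. By \eqref{cons}, Joyce's parameter $A\in(0,1)$ is
$(1+k^2)^{-1/2}$. Suppose $G$ is not exceptional. Then $\Psi$ is
nonconstant, and it is real analytic because $H$ is. So $\Psi(k)/\ell$
is rational for a countable dense set of $k\in(0,\infty)$.

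Moreover, different $k$ in this set give unitarily inequivalent cones. A
unitary map between two of them normalizes $G$, by Proposition
\ref{symprop}. It therefore permutes the coordinate axes, on which $G$
acts by distinct characters. Hence it preserves $|P|$, and the minimum
of $|P|$ on $\Sigma_k$ is $(1+k^2)^{-1/2}$, which determines~$k$.

\begin{thebibliography}{9}

\bibitem{CaUr} I. Castro and F. Urbano, {\it New examples of minimal
Lagrangian tori in the complex projective plane}, Manuscripta Math. 85
(1994), 265--281.

\bibitem{Gold} E. Goldstein, {\it Minimal Lagrangian tori in
K\"ahler--Einstein manifolds}, arXiv:math/0007135, 2000.

\bibitem{HaLa} R. Harvey and H.B. Lawson, {\it Calibrated geometries},
Acta Math. 148 (1982), 47--157.

\bibitem{Has1} M. Haskins, {\it Special Lagrangian cones}, Amer. J. Math.
126 (2004), 845--871. arXiv:math/0005164.

\bibitem{Has2} M. Haskins, {\it The geometric complexity of special
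Lagrangian $T^2$-cones}, Invent. Math. 157 (2004), 11--70.
arXiv:math/0307129.

\bibitem{HaKa} M. Haskins and N. Kapouleas, {\it Twisted products and
${\rm SO}(p)\times{\rm SO}(q)$-invariant special Lagrangian cones},
arXiv:1005.1419, 2010.

\bibitem{Joyc} D. Joyce, {\it Special Lagrangian $m$-folds in $\CC^m$ with
symmetries}, Duke Math. J. 115 (2002), 1--51. arXiv:math/0008021.

\bibitem{Scha} R. Schaaf, {\it A class of Hamiltonian systems with
increasing periods}, J. Reine Angew. Math. 363 (1985), 96--109.

\bibitem{Zhan} Y. Zhang, {\it Minimal products via weighted spheres},
arXiv:2609.24886, 2026.

\end{thebibliography}
\end{document}
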